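\documentclass[11pt]{amsart}
\usepackage[all]{xy}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{conj}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{notation}[lemma]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\OC}{{\sO_{\sC}}}
\newcommand{\THH}{\operatorname{THH}}
\newcommand{\TP}{\operatorname{TP}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\TCn}{\operatorname{TC}^{-}}
\newcommand{\LK}{L_{K(1)}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\Fr}{\operatorname{Fr}}
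\newcommand{\per}{\operatorname{per}}
\newcommand{\perf}{\operatorname{perf}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ku}{\mathrm{ku}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\et}{\text{\rm \'et}}
\newcommand{\Ainf}{A_{\operatorname{inf}}}
\newcommand{\Acry}{A_{\operatorname{crys}}}
\newcommand{\hAcry}{\widehat{A}_{\operatorname{crys}}}
\newcommand{\Bcry}{B_{\operatorname{crys}}}
\newcommand{\ol}{\overline}

\begin{document}

\title[The non-commutative crystalline comparison theorem]{A short proof of the crystalline comparison theorem for non-commutative algebraic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sT$ be a smooth proper category over the ring of integers of a $p$-adic field. When the geometric generic fiber of $\sT$ has a geometric realization, Matsumoto proved that its $K(1)$-local $K$-theory and the topological periodic cyclic homology of the special fiber become isomorphic over $\Bcry$, compatibly with Galois action and Frobenius. In this paper, we give a short proof which uses neither Breuil--Kisin modules nor any classification of crystalline representations. We first show that topological cyclic homology of a smooth proper category over $\OC$ is Bott periodic in large degrees. This turns the cyclotomic trace into an equivariant period map with coefficients in $\Bcry$. We then show by duality that the period map is an isomorphism.
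\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a direct proof of the main theorem of \cite{Mat}, a crystalline comparison theorem for non-commutative algebraic varieties.

\begin{notation}
Let $p$ be any prime, and let $K$ be a complete discretely valued extension of $\Q_p$, with ring of integers $\sO_K$, uniformizer $\pi$ and perfect residue field $k$. We put $W=W(k)$ and $K_0=W[\frac1p]$. The completed algebraic closure of $K$ is denoted by $\sC$, and the absolute Galois group by $G_K$. In $\Ainf=W(\sO_\sC^\flat)$ we have a generator $\xi$ of the kernel of $\theta:\Ainf\to\OC$ and the usual element $\mu=[\epsilon]-1$. Recall that $p$ and $\mu$ are units in $\Bcry$ \cite[Definition 3.22]{BMS1}. For a commutative ring $R$, an \emph{$R$-linear category} means a small idempotent-complete $R$-linear stable $\infty$-category, and a subscript denotes base change. An $R$-linear category $\sT$ is smooth and proper if and only if it is dualizable, and then its dual is $\sT^{\op}$.
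\end{notation}

For a smooth proper scheme over $\sO_K$, the crystalline comparison theorem \cite{Fal}, \cite{Tsuji} identifies the \'etale cohomology of the generic fiber with the crystalline cohomology of the special fiber after extension of scalars to $\Bcry$. Both theories have counterparts which depend only on the category of perfect complexes. These are $K(1)$-local $K$-theory, by Thomason \cite{Thomason}, and topological periodic cyclic homology, by Bhatt--Morrow--Scholze \cite{BMS2}. This led Matsumoto to the following conjecture.

\begin{conj}[{\cite[Conjecture 1.2]{Mat}}]\label{conj}
For every smooth proper $\sO_K$-linear category $\sT$ and every $i\in\Z$, there is a $\Bcry$-linear isomorphism
\[
\pi_i\TP(\sT_k;\Z_p)\otimes_W\Bcry\simeq\pi_i\LK K(\sT_\sC)\otimes_{\Z_p}\Bcry
\]
commuting with $G_K$ and with Frobenius. In particular, $\pi_i\LK K(\sT_\sC)[\frac1p]$ is a crystalline representation.
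\end{conj}

Here Frobenius acts by $\Fr\otimes\varphi$ on the left (the operator $\Fr$ is recalled in Section~\ref{secring}) and by $\id\otimes\varphi$ on the right. The group $G_K$ acts through $\Bcry$ on the left and diagonally on the right.

\begin{defn}[{\cite[Definition 1.6]{Mat}}]
A $\sC$-linear category \emph{admits a geometric realization} if it is equivalent to an admissible $\sC$-linear subcategory of $\perf(X)$, where $X$ is a derived scheme over $\sC$ whose truncation is separated and of finite type.
\end{defn}

Matsumoto proved the conjecture when $\sT_\sC$ admits a geometric realization. As he explains, the argument of \cite{BMS1} does not carry over as it stands, because topological Hochschild homology produces only the Nygaard completion $\hAcry$ of $\Acry$. His proof therefore constructs Breuil--Kisin modules from $\TCn$ relative to $\mathbb S[z]$, and deduces semi-stability from Gao's theory of Breuil--Kisin $G_K$-modules \cite{Gao}. It then analyzes the Galois action by means of $\TP$ relative to $\mathbb S[z_0,z_1]$, in order to apply the crystallinity criterion of Du--Liu \cite{DuLiu}. His recent paper \cite{Mat2} proves a de Rham comparison for categories over $K$, and relies on \cite{Mat} for the crystalline statement. It is suggested in \cite[Remark 1.10]{Mat} that Mao's de-completed version of $\TP$ \cite{Mao} might simplify the proof.

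We use none of these constructions. The Nygaard completion does no harm, because the Frobenius of $\Acry$ extends to a ring homomorphism $\hAcry\to\Acry$. Hence $\TC(\sT_\OC;\Z_p)$ maps to a theory with coefficients in $\Bcry$, in which the Bott element $\beta$ is invertible. One difficulty remains: $K(1)$-localization inverts $\beta$ \emph{and then completes at $p$}, and there is no formal reason for a map to a $\Q_p$-vector space to extend over this completion. Our first result says that the completion changes nothing.

\begin{thm}[Theorem~\ref{LQ}]\label{LQintro}
For every smooth proper $\OC$-linear category $\sA$, the natural map $\TC(\sA;\Z_p)[\frac1\beta]\to\LK\TC(\sA;\Z_p)$ is an equivalence.
\end{thm}

This gives a period map, whose equivariance is clear from its construction.

\begin{thm}[Theorem~\ref{period}]\label{periodintro}
For every smooth proper $\sO_K$-linear category $\sT$ and every $i\in\Z$, there is a natural $\Bcry$-linear map
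\[
\per:\pi_i\LK K(\sT_\sC)\otimes_{\Z_p}\Bcry\to\pi_i\TP(\sT_k;\Z_p)\otimes_W\Bcry
\]
commuting with $G_K$ and with Frobenius. It is an isomorphism if the map
\begin{equation}\label{kunneth}
\LK K(\sT_\sC)\otimes_{\LK K(\sC)}\LK K(\sT_\sC^{\op})\to\LK K(\sT_\sC\otimes_\sC\sT_\sC^{\op})
\end{equation}
is an equivalence after inverting $p$.
\end{thm}

The geometric realization is needed only to check this last condition. We thus recover \cite[Theorem 1.12]{Mat} in full.

\begin{thm}[Main Theorem, Theorem~\ref{main}]
Conjecture~\ref{conj} is true for every smooth proper $\sO_K$-linear category $\sT$ such that $\sT_\sC$ admits a geometric realization.
\end{thm}

No result of \cite{Mat} is used in the proof. The integral results of that paper on Breuil--Kisin modules are bypassed, and we do not reprove them.

\begin{remark}
Several ideas below are borrowed. Nizio\l{} \cite{Niziol} proved the crystalline comparison theorem for schemes by building a period map from $K$-theory in large degrees and concluding by duality, and our plan is modeled on hers. The use of dualizability to compare invariants of smooth proper categories comes from Antieau--Mathew--Nikolaus \cite{AMN}, and is also central in \cite{Mat}. We deduce Theorem~\ref{LQintro} from a ``Segal conjecture'' and a ``canonical vanishing'' statement, following the method of Hahn--Wilson \cite[Section 3]{HW}; closely related arguments appear in \cite{AMN}, \cite[Section 5]{Mathew} and \cite{Mao2}. The use of a power of Frobenius to remove ramification goes back to Dwork and Berthelot--Ogus \cite{BO}.
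\end{remark}

\section{Non-commutative version of the Lichtenbaum--Quillen property}

From now on $\THH$, $\TCn$, $\TP$ and $\TC$ are $p$-completed, and we omit $\Z_p$ from the notation. A spectrum $N$ is \emph{bounded above} if $\pi_jN=0$ for $j\gg0$. Recall that $N$ is $p$-complete if and only if all $\pi_jN$ are derived $p$-complete. In that case $\pi_jN$ is zero (resp.\ finitely generated over $\Z_p$) whenever $\pi_j(N/p)$ is zero (resp.\ finite). We refer to this as Nakayama's lemma.

\subsection{Dualizable objects and base change}

The following formal lemma is a variant of \cite[Proposition 4.6]{AMN}, and is proved like the projection formula for dualizable objects. Its advantage is that no K\"unneth formula is required of the functor $G$. We apply it to $\infty$-categories by passing to homotopy categories.

\begin{lemma}\label{dual}
Let $\eta:F\to G$ be a monoidal transformation between lax symmetric monoidal functors, and suppose that $\un\to F(\un)$ is an isomorphism. Let $X$ be a dualizable object such that $F(X)\otimes F(X^\vee)\to F(X\otimes X^\vee)$ is an isomorphism. Then the $G(\un)$-linear extension
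\[
\alpha_G:F(X)\otimes G(\un)\to G(X)
\]
of $\eta_X$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $c:\un\to F(X)\otimes F(X^\vee)$ be the lift of $F(\coev)$. Define $s_G$ to be the composite
\begin{align*}
G(X)&\xrightarrow{c\otimes\id}F(X)\otimes F(X^\vee)\otimes G(X)\\
&\longrightarrow F(X)\otimes G(X^\vee\otimes X)\xrightarrow{\id\otimes G(\ev)}F(X)\otimes G(\un),
\end{align*}
where the middle arrow is $\eta$ followed by the product of $G$. Since $\eta$ is monoidal and the product of $G$ is natural and associative, we have
\[
\alpha_G\circ s_G=G\bigl((\id_X\otimes\ev)\circ(\coev\otimes\id_X)\bigr)=\id.
\]
This applies in particular to $\id:F\to F$, so $s_F$ is the canonical isomorphism $F(X)\simeq F(X)\otimes F(\un)$. By construction $s_G\circ\eta_X=(\id\otimes\eta_\un)\circ s_F$. Thus $s_G\circ\alpha_G$ is a $G(\un)$-linear endomorphism of the free module $F(X)\otimes G(\un)$ which restricts to the canonical map on $F(X)$. Hence it is the identity.
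\end{proof}

\subsection{Topological cyclic homology and the Bott element}

Let us collect the standard facts that we need. The functors $K$, $\THH$, $\THH^{tC_p}$, $\TCn$, $\TP$ and $\TC$ are lax symmetric monoidal, and the cyclotomic trace, the cyclotomic Frobenius $\varphi:\THH\to\THH^{tC_p}$ and the map $\can:\TCn\to\TP$ are monoidal \cite{BGT}, \cite{NS}.

For a commutative ring $R$, uncompleted $\THH$ is a symmetric monoidal functor from $R$-linear categories to modules over its value on $R$ (see \cite[Section 3]{AMN}). It therefore takes smooth proper categories to perfect modules, on which $p$-completion is a base change. So the completed functor $\THH$ is a symmetric monoidal functor from smooth proper $R$-linear categories $\sA$ to perfect $\THH(R)$-modules. We make no use of the circle action in this statement. In particular $\THH(\sA)$ is bounded below. By \cite[Section II.4]{NS}, we then have $\TP(\sA)\simeq(\THH(\sA)^{tC_p})^{hS^1}$ and a fiber sequence of $\TC(R)$-modules
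\begin{equation}\label{NSseq}
\TC(\sA)\to\TCn(\sA)\xrightarrow{\varphi^{hS^1}-\can}\TP(\sA).
\end{equation}

For the ring $\OC$ we use the following calculations.
\begin{itemize}
\item[(C1)] (\cite[Section 6]{BMS2}) We have $\pi_*\THH(\OC)=\OC[u]$ and $\pi_*\TP(\OC)=\Ainf[\sigma^{\pm1}]$, with $u$ and $\sigma$ of degree $2$. The map $\can$ is bijective on $\pi_0$, and $\pi_0\TCn(\OC)\to\pi_0\THH(\OC)$ is $\theta$. The class $u$ lifts to $u\in\pi_2\TCn(\OC)$ with $\can(u)=\xi\sigma$. The map $\varphi$ identifies $\THH(\OC)^{tC_p}$ with $\THH(\OC)[\frac1u]$.
\item[(C2)] (\cite{Suslin1}, \cite{Suslin2}, \cite[Section 1.3]{HN}) The ring spectrum $\ku:=K(\OC;\Z_p)\simeq K(\sC;\Z_p)$ is $p$-complete connective complex $K$-theory. Thus $\pi_*\ku=\Z_p[\beta]$ with $\beta$ of degree $2$, and $\LK N\simeq N[\frac1\beta]^\wedge_p$ for every $\ku$-module $N$.
\item[(C3)] (\cite{Hes}, \cite[Theorem 1.3.6]{HN}) The image of $\beta$ in $\pi_2\TP(\OC)$ under the trace is a unit multiple of $\mu\sigma$.
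\end{itemize}
We put $\KU=\ku[\frac1\beta]\simeq\LK K(\sC)$. For a $\ku$-module $N$, we write
\[
\ol N=N\otimes_{\ku}\F_p\simeq(N/\beta)/p.
\]
If $N$ is bounded above, then so is $\ol N$.

\subsection{The comparison between $\TC(\sA)$ and $\LK\TC(\sA)$}

In this subsection $\sA$ is a smooth proper $\OC$-linear category.

\begin{lemma}\label{bounded}
The fibers of the two maps
\[
\varphi^{hS^1}:\TCn(\sA)\to\TP(\sA),\qquad u:\Sigma^2\TCn(\sA)\to\TCn(\sA)
\]
are bounded above.
\end{lemma}

\begin{proof}
These maps are obtained by applying $(-)^{hS^1}$ to
\[
\varphi:\THH(\sA)\to\THH(\sA)^{tC_p},\qquad u:\Sigma^2\THH(\sA)\to\THH(\sA).
\]
Homotopy fixed points preserve spectra which are bounded above, so it suffices to treat the latter two maps, and we may forget the circle action. For $\sA=\perf(\OC)$ the claim is contained in (C1). In general, both maps are obtained from this case by tensoring over $\THH(\OC)$ with $\THH(\sA)$. This is clear for $u$. For $\varphi$ it is Lemma~\ref{dual}, applied to $\varphi:\THH\to\THH^{tC_p}$ as a transformation of functors with values in $\THH(\OC)$-modules. Tensoring with a perfect module preserves modules which are bounded above, and the lemma follows.
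\end{proof}

\begin{thm}\label{LQ}
The map $\beta:\pi_j\TC(\sA)\to\pi_{j+2}\TC(\sA)$ is bijective for $j\gg0$, and $\TC(\sA)[\frac1\beta]\to\LK\TC(\sA)$ is an equivalence.
\end{thm}

\begin{proof}
By means of the trace, \eqref{NSseq} is a fiber sequence of $\ku$-modules. Consider the two maps
\[
\varphi^{hS^1},\ \can:\ \pi_j\ol{\TCn(\sA)}\to\pi_j\ol{\TP(\sA)}
\]
for $j\gg0$. The first is bijective by Lemma~\ref{bounded}. We claim that the second is zero.

The elements $p$ and $\beta$ vanish in the ring $\pi_*\ol{\TP(\OC)}$, hence so does $\mu$ by (C3). In the valuation ring $\Ainf/p=\sO_\sC^\flat$, the elements $\xi$ and $\mu$ have valuations $1$ and $\frac p{p-1}\le2$. Thus $\xi^2\in(p,\mu)$, and $\xi^2$ annihilates the module $\pi_*\ol{\TP(\sA)}$. By Lemma~\ref{bounded}, every $x\in\pi_j\ol{\TCn(\sA)}$ with $j\gg0$ has the form $u^2y$. Then $\can(x)=\xi^2\sigma^2\can(y)=0$, as claimed.

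It follows from \eqref{NSseq} that $\ol{\TC(\sA)}$ is bounded above. By Nakayama's lemma, so is the $p$-complete spectrum $\TC(\sA)/\beta$. This is the first assertion. It implies that each homotopy group of $\TC(\sA)[\frac1\beta]$ is isomorphic to a homotopy group of $\TC(\sA)$, and so is derived $p$-complete. Hence $\TC(\sA)[\frac1\beta]$ is already $p$-complete, and (C2) gives the second assertion.
\end{proof}

\subsection{K\"unneth formula for $K(1)$-local $K$-theory}

Let $Y$ be a separated scheme of finite type over $\sC$. For a spectrum $N$, we denote by $\Gamma(Y,N)$ the \'etale hypercohomology of $Y$ with constant coefficients $N$. We use two classical results.
\begin{itemize}
\item[(E1)] There is an equivalence of $\KU$-algebras $\LK K(Y)\simeq\Gamma(Y,\KU)^\wedge_p$, natural in $Y$. More precisely, both sides map to the $p$-completed \'etale hypercohomology of the presheaf $\LK K$. The first map is an equivalence by Thomason's descent theorem (\cite{Thomason}, \cite[Theorem 11.5]{TT}; see also \cite[Section 7]{CM}), and the second by Gabber--Suslin rigidity \cite{Gabber}, \cite{Suslin1}.
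\item[(E2)] The scheme $Y$ has finite $p$-cohomological dimension, the group $H^*_{\et}(Y,\F_p)$ is finite, and the K\"unneth map $H^*_{\et}(Y,\F_p)^{\otimes2}\to H^*_{\et}(Y\times Y,\F_p)$ is bijective (see \cite[Expos\'e X]{SGA4} and \cite[Th.\ finitude, Section 1]{Deligne}).
\end{itemize}

The next statement is a case of \cite[Proposition 2.15]{Mat}. The reduction to classical schemes is the same as there. After that we treat all schemes at once, with no compactification or stratification.

\begin{prop}\label{geom}
If a $\sC$-linear category $\sB$ admits a geometric realization, then
\[
\LK K(\sB)\otimes_{\KU}\LK K(\sB^{\op})\to\LK K(\sB\otimes_\sC\sB^{\op})
\]
is an equivalence.
\end{prop}

\begin{proof}
Let $\sB\subset\perf(X)$ be a geometric realization. An adjoint of the inclusion makes $\sB$ a retract of $\perf(X)$, and so $\sB^{\op}$ is a retract of $\perf(X)^{\op}\simeq\perf(X)$. Since $\perf(X)\otimes_\sC\perf(X)\simeq\perf(X\times X)$ \cite[Theorem 1.2]{BFN}, our map is a retract of
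\begin{equation}\label{kunnethX}
\LK K(X)\otimes_{\KU}\LK K(X)\to\LK K(X\times X).
\end{equation}
For a connective $\Q$-algebra $A$, the map $K(A)\to K(\pi_0A)$ is a $p$-adic equivalence. Indeed, its fiber agrees $p$-adically with that of the corresponding map for $\TC$ \cite{DGM}, and $p$-completed $\TC$ vanishes on $\Q$-algebras. By Zariski descent \cite[Appendix A]{CMNN}, the map \eqref{kunnethX} does not change when $X$ is replaced by its truncation. So we may assume that $X$ is a classical scheme.

For $Y=X$ or $X\times X$, put $P(Y)=\Gamma(Y,\ku)^\wedge_p$. This $\ku$-algebra is $p$-complete, and it is bounded below because $Y$ has finite $p$-cohomological dimension. We have $\ol{P(Y)}\simeq R\Gamma_{\et}(Y,\F_p)$. By (E2) and Nakayama's lemma, $\pi_*(P(Y)/\beta)$ is finitely generated over $\Z_p$, and hence $\pi_*P(Y)$ is finitely generated over the regular ring $\Z_p[\beta]$. Thus $P(Y)$ is a perfect $\ku$-module. The cofiber $Q$ of
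\begin{equation}\label{kunnethP}
P(X)\otimes_{\ku}P(X)\to P(X\times X)
\end{equation}
is then perfect, and $\ol Q=0$ by (E2). Since $Q$ is $p$-complete and bounded below, we get $Q/\beta=0$ and then $Q=0$.

Finally, the fiber of $\ku\to\KU$ is bounded above, so the same holds for the fiber of $P(Y)\to\Gamma(Y,\KU)^\wedge_p$. This fiber therefore vanishes after inverting $\beta$, and (E1) gives $P(Y)[\frac1\beta]\simeq\LK K(Y)$. So \eqref{kunnethX} is obtained from the equivalence \eqref{kunnethP} by inverting $\beta$.
\end{proof}

\section{The period map and crystalline representations}

\subsection{The comparison between $\TP(\OC/p)$ and $\Bcry$}\label{secring}

Let $\sA$ be a smooth proper category over a commutative $\F_p$-algebra. Then $\THH(\sA)$ is bounded below and its homotopy groups are killed by $p$. Hence the fiber $\Sigma\THH(\sA)_{hS^1}$ of $\can$ vanishes after inverting $p$, and we obtain the operator
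\[
\Fr=\varphi^{hS^1}\circ\can^{-1}\quad\text{on }\pi_*\TP(\sA)[\tfrac1p].
\]
It is natural and multiplicative. By \eqref{NSseq}, it fixes the image of $\pi_*\TC(\sA)$. We have $\pi_*\TP(k)=W[\sigma_k^{\pm1}]$ with $\sigma_k$ of degree $2$, and in degree $0$ the operator $\Fr$ is the Frobenius of $K_0$ \cite[Section 6]{BMS2}.

Put $S=\OC/p$, and fix $n\ge0$ such that $\pi^{p^n}\in p\sO_K$. The ring homomorphism $f:\OC\to S$ given by $f(x)=x^{p^n}\bmod p$ kills $\pi$. So there is a commutative square of rings
\begin{equation}\label{square}
\vcenter{\xymatrix{\sO_K\ar[r]\ar[d]&\OC\ar[d]^f\\ k\ar[r]&S}}
\end{equation}
It is $G_K$-equivariant, where $G_K$ acts trivially on the left column. \emph{We always regard $S$ as an algebra over $\sO_K$, $\OC$ and $k$ by means of this square.}

Let $N^j=\{x\in\Acry\mid\varphi(x)\in p^j\Acry\}$ be the Nygaard filtration, so that $\Acry/N^1=S$, and let $\hAcry=\varprojlim_j\Acry/N^j$. Since $S$ is quasiregular semiperfect, we have the following calculation.
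\begin{itemize}
\item[(C4)] (\cite[Theorems 7.2 and 8.17]{BMS2}) The ring $\pi_*\TP(S)$ is concentrated in even degrees, and $\pi_0\TCn(S)\simeq\pi_0\TP(S)\simeq\hAcry$. This identification is compatible with automorphisms of $S$, with Frobenius, and with the projections to $\pi_0\THH(S)=S$.
\end{itemize}

\begin{lemma}\label{rho}
There is a ring homomorphism $\rho:\pi_0\TP(S)\to\Bcry$, commuting with $G_K$ and Frobenius, whose composites with the maps
\[
W=\pi_0\TP(k)\to\pi_0\TP(S),\qquad\Ainf=\pi_0\TP(\OC)\to\pi_0\TP(S)
\]
induced by \eqref{square} are both given by $\varphi^{n+1}$.
\end{lemma}

\begin{proof}
By the definition of $N^j$, Frobenius induces maps $\Acry/N^j\to\Acry/p^j$. Let $\rho:\hAcry\to\Acry\subset\Bcry$ be their limit. It restricts to $\varphi$ on $\Acry$, and by continuity it commutes with $G_K$ and Frobenius.

Let $A$ be $W$ or $\Ainf$. It remains to show that the given map $A\to\hAcry$ is $\varphi^n$ followed by the natural map. Both homomorphisms lift the same map $A\to S$, namely the $p^n$-th power of the natural one. The kernel of $\Acry/N^j\to S$ is nilpotent and contains $p$. So the two homomorphisms agree modulo $N^j$ on $p^r$-th powers for $r\gg0$, and in particular on Teichm\"uller elements. These generate $A/p^j$, and $p^j\in N^j$. Hence the two homomorphisms agree modulo every $N^j$.
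\end{proof}

\subsection{The comparison between $\TP(\sT_k)$ and $\TP(\sT_S)$}

For a smooth proper $\sO_K$-linear category $\sT$, we define graded groups
\begin{gather*}
D(\sT)=\pi_*\TP(\sT_k)[\tfrac1p],\qquad V(\sT)=\pi_*\LK K(\sT_\sC)[\tfrac1p],\\
H(\sT)=\pi_*\TP(\sT_S)\otimes_{\pi_0\TP(S),\rho}\Bcry.
\end{gather*}
These are lax symmetric monoidal functors of $\sT$. By Lemma~\ref{rho}, $H(\sT)$ carries the diagonal action of $G_K$ and the Frobenius $\Fr\otimes\varphi$. On the unit $\un=\perf(\sO_K)$ we have
\[
D(\un)=K_0[\sigma_k^{\pm1}],\qquad V(\un)=\Q_p[\beta^{\pm1}],\qquad H(\un)=\Bcry[\sigma_k^{\pm1}].
\]
Every graded module over $D(\un)$ or $V(\un)$ is free. Hence a K\"unneth formula for the underlying spectra gives one for $D$ or $V$.

\begin{prop}\label{special}
For every smooth proper $\sO_K$-linear category $\sT$ and every $i\in\Z$, there is a natural $\Bcry$-linear isomorphism $H_i(\sT)\simeq D_i(\sT)\otimes_{K_0}\Bcry$ commuting with $G_K$ and Frobenius.
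\end{prop}

\begin{proof}
The Blumberg--Mandell theorem (\cite{BM}, \cite[Theorem 1.1]{AMN}) states that $\TP$ is a symmetric monoidal functor from smooth proper $k$-linear categories to perfect $\TP(k)$-modules. Thus $D$ is a symmetric monoidal functor to graded $D(\un)$-modules, and Lemma~\ref{dual} applies to every monoidal transformation out of $D$. We use it twice.

Firstly, $k\to S$ induces a monoidal transformation $D\to H$. It commutes with Frobenius, and its image is fixed by $G_K$ because $G_K$ acts on $S$ by $k$-algebra automorphisms. We obtain $D(\sT)\otimes_{D(\un)}H(\un)\simeq H(\sT)$. By Lemma~\ref{rho}, in degree $i$ this is an isomorphism
\begin{equation}\label{twisted}
D_i(\sT)\otimes_{K_0,\varphi^{n+1}}\Bcry\simeq H_i(\sT)
\end{equation}
which commutes with $G_K$ and Frobenius.

Secondly, $\Fr$ is a monoidal transformation from $D$ to $D$, if the module structure of the target is twisted by the automorphism $\Fr$ of $D(\un)$. So $\Fr$ is bijective on $D_i(\sT)$. Therefore
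\[
\Fr^{n+1}\otimes\id:D_i(\sT)\otimes_{K_0,\varphi^{n+1}}\Bcry\to D_i(\sT)\otimes_{K_0}\Bcry
\]
is an isomorphism. It commutes with $G_K$ and with $\Fr\otimes\varphi$, and we compose it with the inverse of \eqref{twisted}.
\end{proof}

\subsection{The comparison between $\LK K(\sT_\sC)$ and $\TP(\sT_S)$}

Our last input is a theorem of Bhatt--Clausen--Mathew \cite[Theorem 2.16]{BCM}: for every $\OC$-linear category $\sA$, the map $\LK K(\sA)\to\LK K(\sA_\sC)$ is an equivalence.

\begin{prop}\label{generic}
For every smooth proper $\sO_K$-linear category $\sT$ and every $i\in\Z$, there is a natural $\Bcry$-linear map $V_i(\sT)\otimes_{\Q_p}\Bcry\to H_i(\sT)$ commuting with $G_K$ and Frobenius. It is an isomorphism if \eqref{kunneth} is an equivalence after inverting $p$.
\end{prop}

\begin{proof}
The maps $\TC(\sT_\OC)\to\TC(\sT_S)\to\TP(\sT_S)$ give a $G_K$-equivariant monoidal transformation $\pi_*\TC(\sT_\OC)\to H(\sT)$ whose image is fixed by Frobenius. By (C3) and Lemma~\ref{rho}, it sends $\beta$ to the product of $\varphi^{n+1}(\mu)$ and a unit of $H(\un)$. Since $\mu$ is a unit in $\Bcry$, so is $\varphi^{n+1}(\mu)$. The transformation therefore extends uniquely to $\pi_*\TC(\sT_\OC)[\frac1\beta,\frac1p]$. The extension is still monoidal and $G_K$-equivariant, and its image is still fixed by Frobenius.

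Now we form the composite
\begin{align*}
V(\sT)\xleftarrow{\ \simeq\ }\pi_*\LK K(\sT_\OC)[\tfrac1p]
&\xrightarrow{\ \mathrm{tr}\ }\pi_*\LK\TC(\sT_\OC)[\tfrac1p]\\
&\xleftarrow{\ \simeq\ }\pi_*\TC(\sT_\OC)[\tfrac1\beta,\tfrac1p]\longrightarrow H(\sT).
\end{align*}
The first isomorphism is the theorem of Bhatt--Clausen--Mathew, and the second is Theorem~\ref{LQ}. Each arrow is monoidal in $\sT$ and commutes with $G_K$. So we have a $G_K$-equivariant monoidal transformation $V\to H$ with image fixed by Frobenius. Its $\Bcry$-linear extension in degree $i$ is the required map.

If \eqref{kunneth} is an equivalence after inverting $p$, then
\[
V(\sT)\otimes_{V(\un)}V(\sT^{\op})\simeq V(\sT\otimes_{\sO_K}\sT^{\op}).
\]
Lemma~\ref{dual}, applied in graded $V(\un)$-modules, gives $V(\sT)\otimes_{V(\un)}H(\un)\simeq H(\sT)$. Since $\beta$ is a unit of degree $2$ in $H(\un)$, we have $H(\un)=V(\un)\otimes_{\Q_p}\Bcry$. In degree $i$ we thus obtain $V_i(\sT)\otimes_{\Q_p}\Bcry\simeq H_i(\sT)$.
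\end{proof}

\subsection{The proof of the Main Theorem}

\begin{thm}\label{period}
For every smooth proper $\sO_K$-linear category $\sT$ and every $i\in\Z$, there is a natural $\Bcry$-linear map
\[
\per:\pi_i\LK K(\sT_\sC)\otimes_{\Z_p}\Bcry\to\pi_i\TP(\sT_k;\Z_p)\otimes_W\Bcry
\]
commuting with $G_K$ and Frobenius. It is an isomorphism if \eqref{kunneth} is an equivalence after inverting $p$.
\end{thm}

\begin{proof}
As $p$ is invertible in $\Bcry$, the source is $V_i(\sT)\otimes_{\Q_p}\Bcry$ and the target is $D_i(\sT)\otimes_{K_0}\Bcry$. Compose the map of Proposition~\ref{generic} with the isomorphism of Proposition~\ref{special}.
\end{proof}

\begin{thm}[Main Theorem]\label{main}
Let $\sT$ be a smooth proper $\sO_K$-linear category such that $\sT_\sC$ admits a geometric realization. Then for every $i\in\Z$ there is a $\Bcry$-linear isomorphism
\[
\pi_i\TP(\sT_k;\Z_p)\otimes_W\Bcry\simeq\pi_i\LK K(\sT_\sC)\otimes_{\Z_p}\Bcry
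\]
commuting with $G_K$ and Frobenius, and $\pi_i\LK K(\sT_\sC)[\frac1p]$ is a crystalline representation.
\end{thm}

\begin{proof}
By Proposition~\ref{geom}, the map \eqref{kunneth} is an equivalence. Hence $\per$ is an isomorphism by Theorem~\ref{period}.

In particular $\dim_{\Q_p}V_i(\sT)=\dim_{K_0}D_i(\sT)<\infty$. Put $t=\log[\epsilon]$. For $r\gg0$, the map $\per$ embeds $V_i(\sT)$ in the Banach representation $D_i(\sT)\otimes_{K_0}t^{-r}\Acry[\frac1p]$, so the action of $G_K$ on $V_i(\sT)$ is continuous. Taking $G_K$-invariants gives $(V_i(\sT)\otimes_{\Q_p}\Bcry)^{G_K}\simeq D_i(\sT)$. Thus $V_i(\sT)$ is crystalline.
\end{proof}

\end{document}
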